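\documentclass[aps,pre,onecolumn,amsfonts,amssymb,amsmath]{revtex4}

\newcommand{\Am}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\lc}{\ell_c}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\etal}{\textit{et al.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Termination of arbitrary scroll wave tangles by two-tone resonant perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scroll waves with negative filament tension multiply into a turbulent tangle, which is one model of cardiac fibrillation. Simulations have shown that weak resonant forcing can terminate this turbulence, but they give no guarantee and no dependence on the size of the medium. We construct a spatially uniform, open-loop forcing that terminates every tangle in a box of any size. The result holds in the asymptotic filament theory for weakly negative tension $\gamma_1$, with filaments that reconnect or annihilate on contact, under a nondegeneracy condition on the medium. A slightly detuned tone straightens the filaments and a resonant tone expels them. We prove a bound on the termination time that is polynomial in the box size and logarithmic in the initial filament length. Any small amplitude $A\gg|\gamma_1|$ suffices, whatever the box size. We also show that forcing raises the tension only at the expense of twist diffusion. This limits the rate at which filaments can be straightened, and the limit is attained. The smallest amplitude that stabilises a straight scroll is shown to be of order $|\gamma_1|$.
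\end{abstract}

\maketitle

\section{Introduction}

In a three-dimensional (3D) excitable medium, scroll waves turn around lines called filaments. When the filament tension is negative, these lines lengthen, collide and fragment until they fill the volume \cite{BHZ,B98}. This turbulence is a candidate mechanism of fibrillation, and one would like to stop it with stimuli much weaker than a defibrillating shock.

Two effects of weak uniform forcing have been used. Forcing at the rotation frequency makes a spiral wave drift, so that it can be pushed to a boundary \cite{ADM,BH95}. Forcing above that frequency can make the effective tension positive. The second effect was found by Alonso \etal\ \cite{A03} and explained by a kinematic theory of scroll rings \cite{A06}. Forced rings were also studied by Mantel and Barkley \cite{MB}, who obtained ordinary differential equations for them from symmetry.

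Morgan, Biktasheva and Biktashev \cite{MBB} showed numerically that resonant forcing terminates the turbulence, at amplitudes about ten times below the single-shock threshold. Their evidence came from five initial states in a box of fixed size. They also found that faster forcing may leave straight filaments in place, and they left the theory of the resonantly forced turbulence open.

Later work has added other methods. A rotating electric field can lock the phase of scrolls and restabilise them \cite{Li}. A field pulse can detach filaments from the surface, after which positive tension collapses them \cite{Otani}. Overdrive pacing can remove scrolls from a slab for suitable periods \cite{Pravdin}. In two dimensions, waveforms have been optimised numerically \cite{GG}, and feedback has been adapted to meandering spirals \cite{Roshan}. We know of no weak uniform forcing that has been shown, even in a reduced model, to terminate negative-tension turbulence from every initial state in arbitrarily large media.

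Here we obtain such a result in filament theory. We derive the equations of a forced filament of arbitrary shape and twist, and prove that a two-tone forcing removes every tangle within a bounded time. We then find the limits on amplitude and straightening rate that apply to any near-resonant forcing.

The passage from the reaction-diffusion system to the averaged filament equations is a formal asymptotic expansion of the usual kind \cite{Keener,BHZ,DV}. The termination theorem is proved for those equations. No simulations are reported.

\section{Methodology}

\subsection{Governing equations}

We consider
\begin{equation}
\partial_t\vv u=\vv f(\vv u)+\vv D\nabla^2\vv u+\chi(t)\,\vv g(\vv u)
\label{RD}
\end{equation}
in the box $[0,L]^3$ with no-flux boundaries. For the Barkley model \cite{Barkley}, the last term includes both kinds of forcing used in \cite{MBB}: modulation of excitability and extra current.

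The unforced medium is assumed to have a stable, rigidly rotating spiral $\vv U$ of frequency $\omega_0$, with localised response functions. We use units in which $\omega_0$ and the core size are of order one. The forcing is
\[
\chi=\Real\left[\Am(t)e^{-i\Theta(t)}\right],
\]
where the envelope $\Am$ is small and slowly varying. The carrier frequency $\dot\Theta=\omega_0+O(|\Am|^2)$ is the rotation frequency of a \emph{forced} straight scroll, in line with the definition of resonance in \cite{MBB}.

\subsection{Filament kinematics}

Let $s$ be arclength. Choose the unit tangent $\vv T$ so that the scroll turns positively about it. Choose a normal frame $\vv n_1$, $\vv n_2=\vv T\times\vv n_1$ in which the scroll has angle $\Theta$. This frame moves slowly.

We write normal vectors as complex numbers in this frame. The curvature vector $\vv K=\partial_s\vv T$ becomes $P$, with $\kappa=|P|$, and the normal velocity becomes $V$. Define
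\[
w=\vv n_2\cdot\partial_s\vv n_1,\qquad
\Omega=\vv n_2\cdot\partial_t\vv n_1,\qquad
\D=\partial_s+iw,\qquad S=\Real(\bar PV).
\]
Here $w$ is the twist, and $\partial_t$ follows the normal motion.

The $s$-derivative of the velocity has normal part $\D V$ and tangential part $-S$. So $\vv T$ changes at the rate $\D V$, the line element obeys $\partial_t\,ds=-S\,ds$, and $\partial_t\partial_s=\partial_s\partial_t+S\partial_s$. Applying the last identity to $\vv T$ and $\vv n_1$ gives
\begin{align}
\partial_tP&=\D^2V+SP-i\Omega P,\label{Pt}\\
\partial_tw&=\partial_s\Omega+Sw+\Imag(\bar P\,\D V).\label{wt}
\end{align}

A no-flux face is a mirror plane. A filament therefore meets it at a right angle, and
\begin{equation}
w=0,\qquad \D V=0\qquad\text{at the ends.}\label{BC}
\end{equation}

\subsection{Equations of a forced filament}

Let $P$, $w$ and $\partial_s$ be $O(\eta)$, with $\eta\ll1$. After averaging over the rotation, $V$ and $\Omega$ are power series in $\Am$, $P$, $w$ and their derivatives. Two symmetries restrict the terms.
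\begin{itemize}
\item Adding a constant $\theta$ to $\Theta$ multiplies $V$, $P$ and $\Am$ by $e^{i\theta}$, and leaves $w$ and $\Omega$ unchanged.
\item Reflection in the normal plane reverses $w$ and $\partial_s$, and leaves $V$, $P$, $\Am$ and $\Omega$ unchanged.
\end{itemize}

Up to second order, the first symmetry allows $P$, $\Am$, $wP$, $w\Am$ and $\D P$ in $V$. The second excludes the last three. In $\Omega$, the two symmetries allow only $\partial_sw$, $w^2$, $\kappa^2$, $\bar\Am P$ and its conjugate, and $|\Am|^2$. The term $|\Am|^2$ is already included in $\dot\Theta$. Hence
\begin{equation}
\begin{aligned}
V&=\gamma P+c, & c&=c_*\Am,\\
\Omega&=\beta\,\partial_sw+\alpha_1w^2+\alpha_2\kappa^2+\Real(\bar mP),\qquad & m&=m_*\Am .
\end{aligned}
\label{EOM}
\end{equation}
The omitted terms are of third order in $V$ and fourth order in $\Omega$. Variation of $\Am$ at a rate $\delta$ changes $c_*$ and $m_*$ by $O(\delta)$.

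For $\Am=0$ these are the known filament equations \cite{Keener,BHZ,DV}. In $\gamma=\gamma_1+i\gamma_2$, the real part $\gamma_1<0$ is the tension, and $\beta>0$ is the twist diffusivity. The term $c$ is the resonant drift \cite{BH95}. At third order $V$ contains the rigidity term $-(e_1+ie_2)\D^2P$. We take $e_1>0$, so the unstable wavenumbers are those below $k_*=(|\gamma_1|/e_1)^{1/2}$ \cite{Buckling}. By \emph{weak tension} we mean $|\gamma_1|\ll1$. A tangle bent on the scale of the instability then has $\eta\sim k_*\ll1$.

The coefficient $m_*$ couples forcing to curvature, and it is determined by a two-dimensional problem. In the frame of the spiral, curvature adds the term $-\vv D\,\vv K\cdot\nabla\vv u$. Let $\vv u_A,\vv v_A,\phi_A$ be the periodic first-order responses of the field, the frame velocity and the frame angle to $\chi$ alone. Let $\vv u_K,\vv v_K,\phi_K$ be the responses to curvature alone. As in \cite{DV}, take the field corrections orthogonal to the response functions, and normalise the rotational response function by $\langle\vv Y|\partial_\theta\vv U\rangle=1$. Projecting the bilinear terms shows that $-\Real(\bar mP)$ is the time average of
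\begin{align*}
\big\langle\vv Y\big|\;&\vv f''(\vv u_A,\vv u_K)+\chi\,\vv g'\vv u_K-\vv D\,\vv K\cdot\nabla\vv u_A
+\phi_A\vv D\,(\vv T\times\vv K)\cdot\nabla\vv U\\
&+(\dot\phi_A\partial_\theta+\vv v_A\cdot\nabla)\vv u_K
+(\dot\phi_K\partial_\theta+\vv v_K\cdot\nabla)\vv u_A\big\rangle .
\end{align*}

We assume the nondegeneracy condition
\begin{equation}
\Real(c_*\bar m_*)\neq0.\label{ND}
\end{equation}
A simple example shows that symmetry does not force this quantity to vanish. Let a tip move with velocity $v_0e^{i\Phi}$ and turn at the rate $\dot\Phi=\omega_0+\mu_1\chi+\Real(\mu_2Pe^{-i\Phi})$, with $\mu_1$ real. Its centre of rotation has velocity $v_0e^{i\Phi}(1-\dot\Phi/\omega_0)$. Averaging gives
\[
c_*=-\frac{v_0\mu_1}{2\omega_0},\qquad
\gamma=-\frac{v_0\mu_2}{2\omega_0},\qquad
\bar m_*=-\frac{\mu_1\mu_2}{2\omega_0}.
\]
So $\Real(c_*\bar m_*)=-\mu_1^2\gamma_1/(2\omega_0)$, which is positive for negative tension.

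\subsection{Description of the turbulence}\label{sec:tangle}

A \emph{tangle} is a finite set of filaments, each closed or ending on faces of the box. They may be knotted and linked. Between collisions they move smoothly, with twist bounded by some $w_0$, as the filament description requires. The forcing creates no new filaments.

We treat interactions as contact events. A \emph{collision} occurs when a filament meets itself, another filament or a face, or when one of its ends reaches an edge of the box. We assume only the following, for some length $0<\lc\le L$.
\begin{itemize}
\item[(C)] A collision replaces one or two filaments by at most two, and lowers the total length by at least $\lc$. No filament is shorter than $\lc$. One that shrinks to this length disappears, and this counts as a collision.
\end{itemize}
The length $\lc$ represents the segments annihilated on contact. The shapes, phases and topology after a collision are otherwise arbitrary.

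\subsection{Forcing}\label{sec:forcing}

We use two tones,
\[
\Am(t)=A_1e^{-i\delta t}+\Am_2(t).
\]

\paragraph*{(a) Detuned tone.} The first tone is always on.

\paragraph*{(b) Resonant tone.} The second tone has amplitude $A_2\le A_1$ and drift speed $c_2=|c_*|A_2$. It is applied in cycles. Each cycle begins with a \emph{pause} of duration $\tau_1$, in which $\Am_2=0$. Then come $n$ \emph{sweeps}, each of duration $\pi L/c_2$, in which $\Am_2=A_2e^{-i\nu_jt}$. A cycle thus lasts
\begin{equation}
\tau=\tau_1+n\pi L/c_2.\label{tau}
\end{equation}

If the resonant frequency is known, $n=1$. If it is known only to within $\pm W$, with $W\ll|\delta|$, we cover that interval with $n=\lceil WL/c_2\rceil$ frequencies spaced by $2c_2/L$. In both cases one sweep falls in the window
\begin{equation}
|\nu_j|\le c_2/L.\label{window}
\end{equation}
No feedback is used.

\section{Results}

\subsection{Elimination of the turbulence}

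We show in Sec.~\ref{sec:avg} that averaging over the detuned tone turns Eq.~(\ref{EOM}) into
\begin{equation}
V=\Gamma P+c,\qquad
\Omega=B\,\partial_sw+\tilde\alpha_1w^2+\tilde\alpha_2\kappa^2+\Real(\bar mP).
\label{AVG}
\end{equation}
Now $c=c_*\Am_2$ and $m=m_*\Am_2$, and
\begin{equation}
\Gamma=\Gamma_1+i\Gamma_2=\gamma+q,\qquad B=\beta-2q_1,\qquad
q=q_1+iq_2=\frac{c_*\bar m_*A_1^2}{2\delta}.
\label{coef}
\end{equation}
By Eq.~(\ref{ND}), the sign and size of $\delta$ can be chosen so that
\begin{equation}
|\gamma_1|<q_1<\beta/2.\label{range}
\end{equation}
Then $\Gamma_1>0$ and $B>0$. We apply the rules of Sec.~\ref{sec:tangle} to the averaged filaments.

\begin{theorem}\label{main}
Let $\Gamma_1>0$ and $B>0$. There are positive constants $\sigma$ and $C_1$, depending only on $\Gamma$, $B$, $\tilde\alpha_{1}$, $\tilde\alpha_{2}$ and $|m_*/c_*|$, with the following property. Suppose that
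\begin{equation}
0<c_2\le\sigma\,(\lc/L^3)^{1/2},\qquad \tau_1\ge C_1L^2\ln(2+w_0L).
\label{hyp}
\end{equation}
Then under the forcing of Sec.~\ref{sec:forcing}, every tangle of initial total length $\Lambda_0$ that obeys Eqs.~(\ref{BC}), (\ref{AVG}) and rule (C) has disappeared by the time
\begin{equation}
t_*=32\,\tau\,\frac{L}{\lc}\,\ln\frac{2\Lambda_0}{\lc}.
\label{tstar}
\end{equation}
\end{theorem}

For $n=1$ and equality in Eq.~(\ref{hyp}), $t_*=O(L^{7/2}\ln\Lambda_0)$ at fixed $\lc$ and $w_0$. Condition (\ref{range}) does not involve $L$, and Eq.~(\ref{hyp}) bounds $A_2$ only from above. A larger medium therefore needs no larger amplitude.

\subsection{Effect of the detuned tone}\label{sec:avg}

In this subsection $c$ and $m$ denote the contributions of the first tone, both proportional to $e^{-i\delta t}$. We use second-order averaging \cite{SVM}. A rapidly oscillating vector field of zero mean causes a small oscillating displacement. The mean effect of the field is the average of its first variation along that displacement.

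Integrating $V=c$ and $\Omega=\Real(\bar mP)$ in time gives a normal shift $\zeta$ and a frame rotation $\psi$:
\[
\zeta=ic/\delta,\qquad \psi=\Real(-i\bar mP)/\delta .
\]
The tangent is tilted by $\D\zeta=iw\zeta$. By Eq.~(\ref{Pt}), the curvature changes by
\[
P'=(i\,\partial_sw-w^2)\zeta+P\Real(\bar P\zeta)-i\psi P .
\]

The drift velocity is attached to the frame, so it is turned by $\psi$ and tilted with the tangent. Its mean normal and tangential parts are
\[
\langle i\psi c\rangle=qP,\qquad
v_T=-\langle\Real(\bar c\,iw\zeta)\rangle=w|c|^2/\delta .
\]

The oscillating part of $\partial_t\vv n_1$ is $\Real(\bar mP)\vv n_2-\Real(iwc)\vv T$. The mean $\vv n_2$-component of its variation has two parts. Using $\bar m\zeta=2iq$, they are
\begin{align*}
\langle\Real(\bar mP')\rangle&=-2q_1\partial_sw+2q_2w^2-q_2\kappa^2+\frac{|m|^2\kappa^2}{2\delta},\\
-\langle\Real(iwc)\Imag(iw\zeta)\rangle&=-\frac{|c|^2w^2}{2\delta}.
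\end{align*}
Relabelling points to remove $v_T$ adds $-wv_T$ to $\Omega$. Collecting terms gives Eqs.~(\ref{AVG}) and (\ref{coef}), with
\[
\tilde\alpha_1=\alpha_1+2q_2-\frac{3|c|^2}{2\delta},\qquad
\tilde\alpha_2=\alpha_2-q_2+\frac{|m|^2}{2\delta}.
\]

The change of tension is the effect discovered by Alonso \etal\ \cite{A03,A06}. Its reversal with the sign of $\delta$ agrees with their finding that fast and slow forcing act oppositely. The change in $B$ cannot be seen on axisymmetric rings and appears to be new. It implies the sum rule
\begin{equation}
2\Gamma_1+B=2\gamma_1+\beta.\label{sum}
\end{equation}
A tone that raises the tension too far makes the twist unstable.

The averaging requires $\eta^2\ll|\delta|\ll1$ and $A_1\eta\ll|\delta|$. The latter follows from the former when $A_1^2\lesssim|\delta|$. The rigidity and the other $O(\eta^3)$ terms are negligible against the new tension if $\eta^2\ll\Gamma_1$. Take $|\delta|=A_1$, so that $q_1$ is of order $A_1$. For $\eta\sim k_*$, all these conditions and Eq.~(\ref{range}) then reduce to
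\begin{equation}
|\gamma_1|\ll A_1\ll1.\label{amp}
\end{equation}

\subsection{Termination times}

We now prove Theorem~\ref{main}. Measure length in units of $L$ and time in units of $L^2$. The constant coefficients in Eq.~(\ref{AVG}) and the ratio $m/c$ are unchanged. The box becomes the unit cube, with $\lc\le1$ and $c_2\le\sigma\sqrt{\lc}$. We take $\sigma\le1$. The letter $C$ denotes constants that depend only on the quantities listed in the theorem.

For a filament of length $\ell$, put $y=\int\kappa^2ds$. Call the filament \emph{spanning} if its ends lie on opposite faces. Define its \emph{weight} $f$ as $\max(\ell,\,1+\lc/4)$ if it is spanning, and as $\ell$ otherwise. A sweep can lengthen a nearly straight filament, and the weight is chosen to ignore this.

\begin{lemma}\label{L1}
If $\sigma\le\Gamma_1/\sqrt{32}$, no weight increases between collisions. If $\ell\ge2$, then $\dot f\le-\Gamma_1f/16$.
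\end{lemma}

\noindent\textit{Proof.} We bound $y$ from below in three cases.

(i) Let $\ell\ge2$. Every arc of length 2 has total curvature at least 1. Otherwise its tangent would stay within an angle $1/2$ of a fixed direction, and its chord would be at least $2\cos(1/2)>\sqrt3$, too long for the cube. By the Cauchy--Schwarz inequality such an arc contributes at least $1/2$ to $y$. Hence $y\ge\lfloor\ell/2\rfloor/2\ge\ell/8$.

(ii) Let $\ell\le2$, with the filament not spanning. It is closed, or its end tangents are perpendicular or opposite. Its total curvature is at least $\pi/2$, so $y\ge\pi^2/(4\ell)>1$.

(iii) Let $\ell\le2$, with the filament spanning. Its end tangents coincide. The angle $\vartheta$ between $\vv T$ and that direction is therefore at most $\frac12\int\kappa\,ds$. Hence
\[
\ell-1=\int(1-\cos\vartheta)\,ds\le\frac{\ell}{8}\Big(\int\kappa\,ds\Big)^2\le\frac{\ell^2y}{8}\le\frac y2 .
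\]
If $f=\ell$, this gives $y\ge\lc/2$.

In all cases $y\ge\lc\ell/8$ whenever $f=\ell$. Then
\[
\dot\ell=-\int S\,ds\le-\Gamma_1y+c_2\sqrt{\ell y}\le-\tfrac12\Gamma_1y .
\]
When $f>\ell$, the weight is constant. Both claims follow. \hfill$\square$

\begin{lemma}\label{L2}
For small enough $\sigma$ and large enough $C_1$, a filament with $\ell\le2$ at the start of a cycle collides before that cycle ends.
\end{lemma}

\noindent\textit{Proof.} Suppose it does not. By Lemma~\ref{L1}, $\ell\le2$ throughout the cycle.

\textit{Step 1: an energy inequality.} Put
\[
z=\int w^2ds,\qquad Y=\int|\D P|^2ds,\qquad Z=\int(\partial_sw)^2ds,\qquad H=y+z,\qquad G=Y+Z .
\]
Suppose $y\le1/8$. By case (ii) the filament is spanning, so $\int\vv K\,ds=0$. Also $\int\kappa\,ds\le1/2$ and $|\partial_s\vv K|\le|\D P|+\kappa^2$. Therefore
\[
\max\kappa\le\int|\partial_s\vv K|\,ds\le\sqrt{2Y}+\tfrac12\max\kappa .
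\]
Together with $w=0$ at the ends, this gives
\begin{equation}
\max\kappa^2\le8Y,\qquad \max w^2\le2Z,\qquad H\le16G.\label{poinc}
\end{equation}

We have $\D V=\Gamma\D P+iwc$ and $S=\Gamma_1\kappa^2+\Real(\bar Pc)$. Use Eqs.~(\ref{Pt}) and (\ref{wt}), and integrate by parts with Eq.~(\ref{BC}):
\begin{align}
\dot y&=-2\Gamma_1Y-2\Real\int\overline{\D P}\,iwc\,ds+\int S\kappa^2ds,\label{ydot}\\
\dot z&=-2BZ-2\int\partial_sw\left[\tilde\alpha_2\kappa^2+\Real(\bar mP)\right]ds
+\int Sw^2ds+2\int w\Imag(\bar P\,\D V)\,ds.\notag
\end{align}
The term with $\tilde\alpha_1$ has dropped out because $\int w^2\partial_sw\,ds=0$. This is why the twist need not be small.

By Eq.~(\ref{poinc}) and the Cauchy--Schwarz inequality,
\begin{gather*}
\int\big(|w||\D P|+\kappa|\partial_sw|\big)ds\le CG,\\
\int\big(\kappa^2|\partial_sw|+\kappa|w||\D P|+\kappa w^2+|S|(\kappa^2+w^2)\big)ds\le C\sqrt y\,G .
\end{gather*}
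The integrals in the first line occur only with a factor $c$ or $m$. With $\lambda=\min(\Gamma_1,B)$ we obtain
\[
\dot H\le-2\lambda G+C(\sqrt y+c_2)\,G .
\]
Fix $y_0\le1/8$ and $\sigma$ so that $C(\sqrt{y_0}+\sigma)\le\lambda$. Then
\begin{equation}
\dot H\le-\lambda G\le-\lambda H/16\qquad\text{whenever }y\le y_0.\label{decay}
\end{equation}

\textit{Step 2: the pause.} Here $c=m=0$ and $\dot\ell=-\Gamma_1y$. So $y\le y_0$ at some time $t_0\le2/(\Gamma_1y_0)$. Whenever $y\le y_0$, Eqs.~(\ref{poinc}) and (\ref{ydot}) give $\dot y\le-\Gamma_1(2-8y)Y\le0$. Hence $y\le y_0$ for the rest of the pause, and
\[
H(\tau_1)\le(1+2w_0^2)\,e^{-\lambda(\tau_1-t_0)/16}.
\]
For any given constant $H_0<y_0$, a large enough $C_1$ makes $H(\tau_1)\le H_0$.

\textit{Step 3: the phase during the sweeps.} Count time from the end of the pause. Since $y\le H$, Eq.~(\ref{decay}) keeps $H\le H_0$. It also gives
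\[
\frac{d}{dt}\left(e^{\lambda t/32}H\right)\le-\frac\lambda2\,e^{\lambda t/32}G .
\]
So $\int e^{\lambda t/32}G\,dt\le2H_0/\lambda$. However long the sweeps last,
\begin{equation}
\int\big(G+\sqrt G\big)\,dt\le C\sqrt{H_0}.\label{int}
\end{equation}

Let $\phi_0$ be the angle of $\vv n_1$ within the face at the end $s=0$, so that $\dot\phi_0=\Omega|_{s=0}$. Put $\phi=\phi_0+\int_0^sw\,ds'$. Equation~(\ref{wt}) gives
\[
\partial_t\phi=\Omega+\int_0^s\Imag(\bar P\,\D V)\,ds' .
\]
The mean $\phi_{\rm av}=\ell^{-1}\int\phi\,ds$ satisfies
\[
|\phi-\phi_{\rm av}|\le\sqrt{2H_0},\qquad
\dot\phi_{\rm av}=\frac1\ell\int\left[\partial_t\phi-S(\phi-\phi_{\rm av})\right]ds .
\]
The term $B\,\partial_sw$ integrates to zero, and $\ell\ge1$. By Eq.~(\ref{poinc}) the remaining terms give $|\dot\phi_{\rm av}|\le C(G+\sqrt G)$. By Eq.~(\ref{int}), $\phi_0$ stays within $C\sqrt{H_0}$ of a constant $\phi_*$.

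\textit{Step 4: expulsion.} The complex position $X$ of this end within its face obeys $\dot X=e^{i\phi_0}(\Gamma P|_{s=0}+c)$. Consider the sweep that satisfies Eq.~(\ref{window}), and put $x=\pi\nu_j/(2c_2)$, so that $|x|\le\pi/2$. Over this sweep,
\[
\int|c|\,dt=\pi,\qquad \Big|\int c\,dt\Big|=\pi\,\frac{\sin x}{x}\ge2 .
\]
By Step 3 and Eqs.~(\ref{poinc}) and (\ref{int}), the end moves by at least $2-C\sqrt{H_0}$. Choose $H_0$ so that this exceeds $\sqrt2$, the diagonal of the face. The end must then have reached an edge, which is a collision. This contradiction proves the lemma. \hfill$\square$

\medskip
\noindent\textit{Proof of Theorem~\ref{main}.} Let $F$ be the sum of all weights. A weight exceeds the length by at most $\lc/4$. By rule (C), each collision therefore lowers $F$ by at least $\lc/2$. By Lemma~\ref{L1}, $F$ never increases. Initially $F\le5\Lambda_0/4$, since spanning filaments have $\ell\ge1$.

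Enlarge $C_1$ so that $\tau\ge32/\Gamma_1$, and consider two consecutive cycles. There are two possibilities.
\begin{itemize}
\item Throughout the first cycle, filaments with $\ell>2$ carry at least half of $F$. Then $\dot F\le-\Gamma_1F/32$, and $F$ falls by a factor of at least $e$.
\item At some moment $t_1$ of the first cycle, filaments with $\ell\le2$ carry at least half of $F$. There are at least $F(t_1)/4$ of them. By Lemmas~\ref{L1} and \ref{L2}, each collides before the second cycle ends. This takes at least $F(t_1)/8$ collisions, which lower $F$ by at least $\lc F(t_1)/16$.
\end{itemize}
In both cases the two cycles multiply $F$ by at most $e^{-\lc/16}$.

A nonempty tangle has $F\ge\lc$. So the tangle is empty after $j$ pairs of cycles if $j>(16/\lc)\ln[5\Lambda_0/(4\lc)]$. The smallest such integer is at most $(16/\lc)\ln(2\Lambda_0/\lc)$. Restoring the units gives Eq.~(\ref{tstar}). \hfill$\square$

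\medskip
The parallel faces of the box are what make the sweeps necessary. In a convex polyhedron with no parallel faces, the total curvature of every filament exceeds a positive constant. The arguments of cases (i) and (ii) then give $y\ge C'\ell/L^2$, where $L$ is the diameter and $C'$ depends on the shape. The first tone alone terminates the tangle by the time $L^2\ln(\Lambda_0/\lc)/(C'\Gamma_1)$.

\subsection{Limits on rate and amplitude}

We return to the unaveraged Eq.~(\ref{EOM}), with an arbitrary envelope $\Am(t)$. Perturb a drifting straight scroll by a displacement $\xi\cos ks$ and a phase $\psi\cos ks$. We keep $e_1$, which competes with the small $\gamma_1$, and neglect $e_2k^2$ against $\gamma_2\ne0$. Linearisation gives
\begin{equation}
\dot\xi=-k^2(\gamma_k+i\gamma_2)\,\xi+ic\,\psi,\qquad
\dot\psi=-\beta k^2\psi-k^2\Real(\bar m\xi),\qquad
\gamma_k=\gamma_1+e_1k^2 .
\label{lin}
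\end{equation}

\paragraph*{(a) Fastest straightening.}
As a real system of three equations, Eq.~(\ref{lin}) has trace $-(2\gamma_k+\beta)k^2$, whatever $c(t)$ and $m(t)$ are. By Liouville's formula, its largest Lyapunov exponent is at least one third of this trace. No envelope can therefore make all long-wave perturbations decay faster than $(2\gamma_1+\beta)k^2/3$.

The detuned tone with $q_1=(\beta-\gamma_1)/3$ attains this rate, because it gives $\Gamma_1=B=(2\gamma_1+\beta)/3$. This choice has $|\delta|\sim A_1^2$ and is valid for $k\ll A_1$.

\paragraph*{(b) Necessary amplitude.}
Take $k^2=k_*^2/2$, where the unforced growth rate is $r=\gamma_1^2/(4e_1)$. Suppose $|c(t)|\le c_0$ and $|m(t)|\le m_0$. Put $J=|\xi|^2-c_0\psi^2/(m_0k^2)$. Then
\[
\tfrac12\dot J\ge r|\xi|^2-2c_0|\xi||\psi|+\frac{c_0\beta}{m_0}\psi^2
\ge\Big(r-\frac{c_0m_0}{\beta}\Big)|\xi|^2 .
\]
Since $|\xi|^2\ge J$, a solution with $J>0$ grows exponentially if $c_0m_0<\beta r$. Stabilising a long straight scroll thus requires
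\begin{equation}
\sup_t|\Am|\ge|\gamma_1|\left(\frac{\beta}{4e_1|c_*m_*|}\right)^{1/2}.
\label{lower}
\end{equation}

\paragraph*{(c) Sufficient amplitude at exact resonance.}
The order of Eq.~(\ref{lower}) can be attained. Let $c$ and $m$ be constant, and write $\bar cm=M_1+iM_2$. The characteristic polynomial of Eq.~(\ref{lin}) is
\[
(x+\beta k^2)\left[(x+\gamma_kk^2)^2+\gamma_2^2k^4\right]+k^2\left[M_2(x+\gamma_kk^2)+M_1\gamma_2k^2\right]
=x^3+p_1x^2+p_2x+p_3 .
\]
Choose $M_2>0$ and $M_1\gamma_2=M_2\beta/2$. Then
\begin{align*}
p_1&=k^2(\beta+2\gamma_k),\\
p_3&=k^4\left[\beta k^2(\gamma_k^2+\gamma_2^2)+M_2(\beta/2+\gamma_k)\right],\\
p_1p_2-p_3&=k^4\left[2k^2\gamma_k\big((\beta+\gamma_k)^2+\gamma_2^2\big)+M_2(\beta/2+\gamma_k)\right].
\end{align*}
By the Routh--Hurwitz criterion, the mode is stable if all three are positive.

For weak tension $\beta+2\gamma_1>0$. So the first two are positive, and so is the third when $\gamma_k\ge0$. When $\gamma_k<0$, we have $-2k^2\gamma_k\le\gamma_1^2/(2e_1)$ and $(\beta+\gamma_k)^2\le\beta^2$. Every mode with $k\neq0$ is therefore stable if
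\begin{equation}
M_2>\frac{\gamma_1^2(\beta^2+\gamma_2^2)}{e_1(\beta+2\gamma_1)}.\label{upper}
\end{equation}

The required $c$ and $m$ can be produced by applying two kinds of forcing together, such as excitability modulation $b$ and current $h$. Their contributions to $c$ and $m$ add, so any pair is available if $c_*^{b}m_*^{h}\neq c_*^{h}m_*^{b}$. Since $M_2$ is quadratic in the amplitudes, Eq.~(\ref{upper}) holds at amplitudes equal to a constant times $|\gamma_1|$. Resonant forcing can thus move a scroll and suppress its instability at the same time.

\section{Discussion}

\subsection{Two tones vs one}

Each tone does something the other cannot guarantee. The detuned tone shortens and untwists filaments, but it leaves straight ones in place, as seen in \cite{MBB}. The resonant tone moves straight filaments, but it pushes different parts of a twisted one in different directions. Morgan \etal\ suggested this as the cause of their ``false resonance''.

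Tension inversion and resonant drift are both known, and the estimates in Lemma~\ref{L2} adapt the energy method for curve shortening \cite{GH}. The new results are the forced twist equation with its sum rule, the limits on rate and amplitude, and the proof of termination. Within the model, the theorem replaces a measured success rate by a guarantee for every initial tangle, every box size and every sequence of reconnections.

\subsection{Repetitive forcing vs a single pulse}

A weak pulse of fixed duration moves filaments by a distance proportional to its amplitude, so it cannot clear the box. The single-shock threshold therefore stays finite as $\gamma_1\to0$. At a fixed detuning, Eq.~(\ref{coef}) inverts the tension only at amplitudes of order $|\gamma_1|^{1/2}$.

By Eq.~(\ref{amp}), the two-tone forcing works at any small amplitude much larger than $|\gamma_1|$. Its advantage over a single shock thus grows without bound as the tension weakens, compared with the factor of about ten measured in \cite{MBB} for one medium.

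Equation~(\ref{lower}) shows that no near-resonant method based on stabilisation can lower this scale. It does not exclude weaker forcing that expels filaments from a small box before they buckle. A constant parameter shift of order $|\gamma_1|$ could also invert the tension and could replace the first tone in Theorem~\ref{main}, but it would not have zero mean.

\subsection{Limitations}

The medium simulated in \cite{MBB} has $\gamma_1\approx-2.18$ \cite{Buckling} and lies outside the weak-tension regime. We claim no guarantee for it. The bound (\ref{tstar}) is a worst case and does not improve on the termination times measured there.

The same kinetics with inhibitor diffusivity $0.25$ has $\gamma_1\approx-0.036$, and filament theory predicts its critical wavenumber to about 3\% \cite{Buckling}. That medium is a natural test of the present results. We have not evaluated $m_*$ for it, so condition (\ref{ND}) remains to be checked there.

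Rule (C) is a modelling assumption. It omits pinning and finite-range interactions, including the resonant repulsion that can keep a weakly forced filament away from a wall \cite{BH95,MBB}. Where that repulsion matters, the final expulsion needs stronger forcing or feedback. Extending the guarantee to that case, and to strongly negative tension, remains open.

\end{document}
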